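# The Holomorphic Flexibility of the Complement of a Cubic Hypersurface

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The volume density property for cubics
3. Vector fields attached to lines
4. Proofs of lemmas
5. Proof of the main theorem
6. Rigidity in dimension three

## 1. Introduction

A theorem of Andersén [3] says that every divergence-free polynomial vector field on affine space is a Lie combination of complete ones. Together with the work of Andersén and Lempert [4], it accounts for the abundance of holomorphic automorphisms of the complement of a hyperplane in $\mathbb P^n$. The complement of a smooth quadric is homogeneous, and its double cover, the affine quadric, satisfies the same theorem [14]. This paper treats the next degree. We prove that for every $n\ge 3$ the complement of every smooth cubic hypersurface in $\mathbb P^n$ satisfies Andersén's theorem and is an Oka manifold. Precise statements are given in §2.

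Andersén's theorem was made into a definition, the *volume density property*, by Varolin [20]. Kaliman and Kutzschebauch established this property for linear algebraic groups and for many hypersurfaces $uv=p(x)$ [14], and Leuenberger did so for the Koras–Russell cubic [17]. Their complete vector fields come from algebraic actions of $\mathbb G_a$ and $\mathbb G_m$. The complement of a smooth cubic surface has no such actions; see [6] for $\mathbb G_a$, and (2.7) below. The closest earlier example of this kind known to us is Andrist's study of Markov-type cubic surfaces [5], whose curve at infinity is a triangle.

It is also a standing problem to decide which hypersurfaces of low degree have Oka complement. Hanysz [12] treated hyperplane arrangements. Kaliman and Zaidenberg [16] proved that smooth projective cubics of dimension at least two are elliptic in the sense of Gromov, but this concerns the hypersurface and not its complement.

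To describe our method, let $F=0$ be the cubic. We work on the cyclic triple cover $F=1$ of its complement. The argument has three steps. First, each line on the cubic fibers this cover by affine plane conics, and the Hamiltonian flows along these conics are complete, although in general transcendental. Second, the brackets of the fields attached to skew lines span all divergence-free fields. Third, the result descends from the cover to the complement.

Conic fibrations of this kind are familiar from the study of integral points [13]. The passage from brackets to bivector fields, and the use of products of first integrals, are due to Kaliman and Kutzschebauch [14], [15]. The new point is that the lines on an arbitrary smooth cubic supply enough pairs of complete fields at every point, even when there are only twenty-seven lines.

In §6 we show that this flexibility coexists with rigidity. The complement of a smooth cubic surface, regarded as a complex manifold with its volume form, determines the surface. Here we use the Torelli theorem of Allcock, Carlson and Toledo [1].

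Our method says nothing about plane cubics, which contain no lines. Nor does it decide whether these complements have the density property without the volume condition.

## 2. The volume density property for cubics

In this section we fix notation and state the results. The vector fields used in the proofs are constructed in §3.

(2.1) Throughout, $n\ge 3$ and $V=\mathbb C^{n+1}$. Let $F$ be a cubic form on $V$ defining a smooth hypersurface $X\subset\mathbb P(V)$, and put
$$M=\mathbb P(V)-X .$$
Let $f$ be a polynomial of degree three on $V$ with leading form $F$, such that $df$ vanishes nowhere on
$$U=\{p\in V: f(p)=0\}.$$
The closure $\bar U\subset\mathbb P^{n+1}$ is a smooth cubic which meets the hyperplane at infinity transversally in $X$. The relation
$$df\wedge\Omega=dx_0\wedge\dots\wedge dx_n$$
defines a nowhere vanishing algebraic $n$-form $\Omega$ on $U$.

(2.2) *Whenever $M$ is under discussion we take $f=F-1$.* Let $\omega$ be a primitive cube root of unity and let $\sigma(p)=\omega p$. Then $\sigma$ generates a free action of $\mathbb Z/3$ on $U$ with quotient $M$, and
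$$\sigma^*\Omega=\omega^{n+1}\Omega. \tag{2.2.1}$$
Thus $M$ carries a volume form defined up to a cube root of unity, and $\Omega^{\otimes 3}$ descends to $M$. We identify functions, vector fields and bivector fields on $M$ with the $\sigma$-invariant ones on $U$.

(2.3) A vector field $\xi$ is *divergence-free* if $L_\xi\Omega=0$. This makes sense on $M$ as well as on $U$. The field is *complete* if its holomorphic flow is defined for all complex times. We say that $U$ or $M$ has the *algebraic volume density property* if the complete divergence-free algebraic vector fields generate the Lie algebra of all divergence-free algebraic vector fields.

**(2.4) Theorem.** *For every $n\ge3$ and every smooth cubic $X\subset\mathbb P^n$, the varieties $U$ and $M$ have the algebraic volume density property. On $U$, every divergence-free algebraic vector field is a finite sum of brackets $[\xi,\eta]$ of complete divergence-free algebraic vector fields.*

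(2.5) A complex manifold $Y$ is *elliptic* in the sense of Gromov if it has a dominating spray. In particular it is elliptic if there is a holomorphic map $s:Y\times\mathbb C^N\to Y$ such that, for each $y$, we have $s(y,0)=y$ and $s(y,\cdot)$ is a submersion at $0$. Elliptic manifolds are *Oka*: a holomorphic map to $Y$ from a neighborhood of a compact convex set $K\subset\mathbb C^k$ is a uniform limit on $K$ of entire maps $\mathbb C^k\to Y$. See [10] and [9].

**(2.6) Theorem.** *Let $Y$ be $U$ or $M$.*

1. *$Y$ is elliptic, and hence Oka.*
2. *Every divergence-free holomorphic vector field on $Y$ is a locally uniform limit of Lie combinations of complete divergence-free fields.*
3. *For every $k$, the group of volume-preserving holomorphic automorphisms of $Y$ is transitive on ordered $k$-tuples of distinct points.*

For cubic surfaces we have the following two complements to this theorem. The first is a standard consequence of the irrationality of cubic threefolds.

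**(2.7) Proposition.** *If $n=3$, no connected algebraic group acts nontrivially on $U$ or on $M$.*

**(2.8) Theorem.** *Let $X$ and $X'$ be smooth cubic surfaces, with complements $M$ and $M'$. There is a biholomorphism $M\to M'$ pulling $\Omega'^{\otimes3}$ back to a constant multiple of $\Omega^{\otimes3}$ if and only if $X$ and $X'$ are projectively equivalent.*

## 3. Vector fields attached to lines

We now construct the complete fields and state the facts about them that we need. The proofs are in §4.

(3.1) Let $\ell$ be a line on $X$, let $\Lambda_\ell\subset V$ be the corresponding two-dimensional subspace, and choose a basis $a,b$ of $\Lambda_\ell$. Define a polynomial vector field on $V$ by
$$\theta_\ell=(\partial_bf)\,a-(\partial_af)\,b. \tag{3.1.1}$$
Up to sign, this is the contraction of $a\wedge b$ with $df$. A change of basis multiplies it by a nonzero constant.

Let $A_\ell$ be the algebra generated by the space $\Lambda_\ell^\perp\subset V^*$ of linear forms vanishing on $\Lambda_\ell$. Its elements are the polynomials which are constant on each translate of $\Lambda_\ell$.

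**(3.2) Lemma.** *For each $g\in A_\ell$, the field $g\theta_\ell$ is tangent to $U$, and its restriction to $U$ is complete and divergence-free.*

**(3.3) Lemma.** *For every $p\in U$, the vectors $\theta_\ell(p)$ span $T_pU$ as $\ell$ runs over the lines of $X$.*

(3.4) Two lines $\ell,m$ are *skew* if they are disjoint. In that case $\Lambda_\ell^\perp+\Lambda_m^\perp=V^*$, and therefore
$$\text{the products } gh,\ \ g\in A_\ell,\ h\in A_m,\ \text{ span the polynomial ring of }V. \tag{3.4.1}$$
This is the reason for restricting attention to skew pairs in the next lemma.

**(3.5) Lemma.** *For every $p\in U$, the bivectors $\theta_\ell(p)\wedge\theta_m(p)$ span $\bigwedge^2T_pU$ as $(\ell,m)$ runs over the skew pairs of lines of $X$.*

(3.6) For a bivector field $\beta$ on $U$, define a vector field $\delta\beta$ by
$$\iota_{\delta\beta}\Omega=d(\iota_\beta\Omega),$$
where $\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta$. The field $\delta\beta$ is divergence-free. The operator $\delta$ is unchanged when $\Omega$ is multiplied by a constant. It therefore commutes with $\sigma$ in the situation of (2.2). It also commutes with $L_\xi$ for every divergence-free $\xi$.

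**(3.7) Lemma.** *If $\xi$ and $\eta$ are divergence-free, then $[\xi,\eta]=\delta(\xi\wedge\eta)$. Every divergence-free algebraic vector field on $U$ or $M$ equals $\delta\beta$ for an algebraic bivector field $\beta$ on the same variety. The same holds with "holomorphic" in place of "algebraic".*

(3.8) To pass to $M$ we need an equivariant substitute for (3.4.1). Let $f=F-1$. The coordinate ring $R$ of $U$ is graded by degree modulo three,
$$R=R_0\oplus R_1\oplus R_2,$$
and $R_0$ is the coordinate ring of $M$. Write $A_{\ell,i}\subset R_i$ for the span of the images of the homogeneous elements of $A_\ell$ of degree congruent to $i$. The coefficients of $\theta_\ell$ are now quadratic forms, so $g\theta_\ell$ is $\sigma$-invariant for $g\in A_{\ell,2}$.

**(3.9) Lemma.** *If $\ell$ and $m$ are skew, there is a nonzero $e\in R_1$ such that $eR_0$ lies in the span of the products $gh$ with $g\in A_{\ell,2}$ and $h\in A_{m,2}$.*

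## 4. Proofs of lemmas

(4.1) We use the following classical facts about a smooth cubic surface; see Chapter 9 of [8]. It has 27 lines, each skew to exactly 16 others. At most three of them lie in a given plane, and at most three pass through a given point.

The planes through a line $\ell$ cut out residual conics, exactly five of which are pairs of lines. These conics cut on $\ell$ a base-point-free pencil of degree two. Such a pencil has two ramification points. Hence at least three of the five planes meet the surface in a *triangle*, that is, in three nonconcurrent lines.

**Proof of Lemma 3.2**

(4.2) From (3.1.1) we have $\theta_\ell(f)=0$, and the Euclidean divergence of $\theta_\ell$ is $\partial_a\partial_bf-\partial_b\partial_af=0$. Also $\theta_\ell(g)=0$. So $g\theta_\ell$ preserves both $f$ and $dx_0\wedge\dots\wedge dx_n$. It is therefore tangent to $U$ and preserves $\Omega$.

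The field is tangent to each plane $p+\Lambda_\ell$. The cubic part of the polynomial $f(p+sa+tb)$ in $(s,t)$ is $F(sa+tb)$, which vanishes because $\ell\subset X$. Thus $\partial_af$ and $\partial_bf$ have degree at most one on this plane, and $g$ is constant there. The flow is consequently given by an affine-linear differential equation with constant coefficients, and it exists for all complex times. ∎

**Proof of Lemma 3.3**

(4.3) Contraction with the nonzero covector $df_p$ maps $\bigwedge^2V$ onto $\ker df_p=T_pU$. So it suffices to show that a form $\alpha\in\bigwedge^2V^*$ which vanishes on every $\Lambda_\ell$ is zero.

Suppose first that $n=3$, and let $\varphi=0$ be a plane meeting $X$ in a triangle. The bivectors of its three sides form a basis of $\bigwedge^2\ker\varphi$. Hence $\alpha$ vanishes on $\ker\varphi$, which means that $\varphi\wedge\alpha=0$. Now take skew lines $\ell$ and $m$. By (4.1), the equations of such planes through $\ell$ span $\Lambda_\ell^\perp$, and those through $m$ span $\Lambda_m^\perp$. Therefore $\varphi\wedge\alpha=0$ for all $\varphi\in V^*$, and $\alpha=0$.

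If $n>3$, a general four-dimensional subspace $W\subset V$ cuts $X$ in a smooth cubic surface. By the case just treated, $\alpha$ vanishes on a general $W$, so again $\alpha=0$. ∎

**Proof of Lemma 3.5**

(4.4) Let $\gamma$ be an alternating form on $T_pU$ such that
$$\gamma\big(\theta_\ell(p),\theta_m(p)\big)=0 \tag{4.4.1}$$
for all skew pairs. We must show that $\gamma=0$.

Suppose $n\ge4$. The variety of lines on a smooth cubic of dimension at least three is smooth and connected [2], hence irreducible. The skew pairs form a nonempty open subset of its square. Since (4.4.1) is a closed condition, it holds for all pairs, and Lemma 3.3 gives $\gamma=0$.

(4.5) Suppose $n=3$ and $\gamma\ne0$. The kernel of $\gamma$ is spanned by a vector $v$, and $\gamma$ induces an area form on $T_pU/\mathbb Cv$. Call a line $\ell$ *bad* if $\theta_\ell(p)\in\mathbb Cv$, and *good* otherwise.

If $\theta_\ell(p)=0$, then $\ell$ lies in the plane $\mathbb P(T_pU)$. If $\theta_\ell(p)$ is a nonzero multiple of $v$, then $\ell$ passes through the point $[v]$. By (4.1), the number $r$ of bad lines is at most six.

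Form the graph whose vertices are the $27-r$ good lines, joining two when they are skew. Each vertex has at least $16-r$ neighbors, so each component has at least $17-r$ vertices. Since $2(17-r)>27-r$ for $r\le6$, the graph is connected.

By (4.4.1), adjacent vertices give proportional nonzero vectors in $T_pU/\mathbb Cv$. Hence all the good lines give proportional vectors there, while the bad lines give zero. As $T_pU/\mathbb Cv$ has dimension two, this contradicts Lemma 3.3. ∎

**Proof of Lemma 3.7**

(4.6) If $\xi$ and $\eta$ are divergence-free, then $L_\xi\Omega=0$ and $d\iota_\eta\Omega=0$. Cartan's formulas give
$$\iota_{[\xi,\eta]}\Omega=L_\xi\iota_\eta\Omega-\iota_\eta L_\xi\Omega=d\,\iota_\xi\iota_\eta\Omega .$$
This is the first assertion.

Next consider the Gysin sequence with complex coefficients,
$$H^{n-3}(X)\to H^{n-1}(\bar U)\to H^{n-1}(U)\to H^{n-2}(X)\to H^{n}(\bar U).$$
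By the Lefschetz hyperplane theorem, each of $H^{n-1}(\bar U)$ and $H^{n-2}(X)$ is zero or is spanned by a power of the hyperplane class. So the first arrow is surjective, the last is injective, and $H^{n-1}(U)=0$.

If $\xi$ is divergence-free, then $\iota_\xi\Omega$ is a closed $(n-1)$-form. The cohomology of a smooth affine variety is computed by its global algebraic forms [11], and also by its global holomorphic forms. Hence $\iota_\xi\Omega=d\tau$, where $\tau$ is algebraic or holomorphic according as $\xi$ is. Since $\Omega$ vanishes nowhere, $\tau=\iota_\beta\Omega$ for a unique bivector field $\beta$, and $\xi=\delta\beta$. If $\xi$ is $\sigma$-invariant, we replace $\beta$ by its average over $\mathbb Z/3$. ∎

**Proof of Lemma 3.9**

(4.7) Let $C\subset R_0$ be the subalgebra generated by $A_{\ell,0}$ and $A_{m,0}$. Choose a basis of $V^*$ each of whose elements lies in $\Lambda_\ell^\perp$ or $\Lambda_m^\perp$. The cubes of these elements lie in $C$. Thus $R$, and with it $R_0$, is a finite $C$-module.

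We claim that $C$ and $R_0$ have the same field of fractions. If $n\ge4$, there is a nonzero $w\in\Lambda_\ell^\perp\cap\Lambda_m^\perp$. Then $w^2x\in C$ for every $x\in V^*$, and the ratios $w^2x/w^3$ generate the function field of $\mathbb P(V)$.

If $n=3$, then $V=\Lambda_\ell\oplus\Lambda_m$. Since $F$ vanishes on both summands, $F=P+Q$ with $P$ and $Q$ of bidegrees $(2,1)$ and $(1,2)$. The values of the functions in $C$ at a point $(u,u')\in U$ determine each of $u$ and $u'$ up to a cube root of unity. So any other point of $M$ with the same values is represented by a point $(\omega^iu,u')\in U$ with $i=1$ or $2$. Comparing the equations $F=1$ at the two points gives
$$(\omega^{2i}-1)P(u,u')+(\omega^i-1)Q(u,u')=0 .$$
The left side is a nonzero homogeneous polynomial, so it does not vanish identically on $U$. Thus $M\to\operatorname{Spec}C$ is generically injective, and hence birational. This proves the claim.

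(4.8) It follows that there is a nonzero $c\in C$ with $cR_0\subset C$. Choose nonzero $y\in\Lambda_\ell^\perp$ and $z\in\Lambda_m^\perp$. The span of the products in the lemma is a $C$-module containing $y^2z^2$, so we may take $e=cy^2z^2$. ∎

## 5. Proof of the main theorem

We prove Theorem 2.4 first for $U$ and then for $M$, and afterwards deduce Theorem 2.6.

**The affine cubic**

(5.1) Let $\xi$ be a divergence-free algebraic vector field on $U$. By Lemma 3.7, $\xi=\delta\beta$ for an algebraic bivector field $\beta$. Since $U$ is affine, Lemma 3.5 and Nakayama's lemma show that the fields $\theta_\ell\wedge\theta_m$, for skew pairs $(\ell,m)$, generate the module of algebraic bivector fields. By (3.4.1) we can therefore write $\beta$ as a finite sum
$$\beta=\sum_j(g_j\theta_{\ell_j})\wedge(h_j\theta_{m_j}),\qquad g_j\in A_{\ell_j},\quad h_j\in A_{m_j}.$$
All the factors are complete and divergence-free by Lemma 3.2. The first assertion of Lemma 3.7 now gives
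$$\xi=\sum_j\,[\,g_j\theta_{\ell_j},\,h_j\theta_{m_j}\,].$$
This proves Theorem 2.4 for $U$.

**Descent to the complement**

(5.2) Let $\mathfrak L$ be the Lie algebra generated by the fields $g\theta_\ell$ with $g\in A_{\ell,2}$. These generators descend to complete divergence-free fields on $M$.

They also span every tangent space of $M$. Indeed, a point $p\in U$ does not lie in $\Lambda_\ell$, because $F(p)=1$. So some $y\in\Lambda_\ell^\perp$ has $y(p)\neq0$, and the value of $y^2\theta_\ell$ at $p$ is a nonzero scalar times $\theta_\ell(p)$. Now apply Lemma 3.3.

Let $B$ be the finitely generated $R_0$-module of algebraic bivector fields on $M$, and consider the submodule
$$B'=\{\beta\in B:\ \delta(u\beta)\in\mathfrak L\ \text{ for all }u\in R_0\}.$$
By Lemma 3.7 it suffices to prove that $B'=B$. Let $I\subset R_0$ be the annihilator of $B/B'$.

(5.3) We first show that $I\ne0$. Let $\ell$ and $m$ be skew, and let $e$ be as in Lemma 3.9. For $u\in R_0$, write $ue=\sum g_jh_j$ with $g_j\in A_{\ell,2}$ and $h_j\in A_{m,2}$. Then
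$$\delta(ue\,\theta_\ell\wedge\theta_m)=\sum_j[\,g_j\theta_\ell,\,h_j\theta_m\,]\in\mathfrak L .$$
Thus $e\,\theta_\ell\wedge\theta_m\in B'$. By Lemma 3.5, finitely many of these elements span $\bigwedge^2TM$ on a dense open subset of $M$. So $B/B'$ is a torsion module, and $I\ne0$.

(5.4) Next we show that $I$ is stable under $\mathfrak L$. Let $\xi\in\mathfrak L$, $\beta\in B'$ and $u\in R_0$. Since $\delta$ commutes with $L_\xi$,
$$\delta(u\,L_\xi\beta)=[\xi,\delta(u\beta)]-\delta(\xi(u)\beta)\in\mathfrak L .$$
Hence $L_\xi B'\subset B'$. If now $u\in I$ and $\beta\in B$, then
$$\xi(u)\beta=L_\xi(u\beta)-u\,L_\xi\beta\in B',$$
so $\xi(u)\in I$.

(5.5) Fix $p\in M$, and choose a nonzero $u\in I$ whose order of vanishing at $p$ is as small as possible. Suppose this order is positive. Since the values of $\mathfrak L$ span $T_pM$, some $\xi(u)$ with $\xi\in\mathfrak L$ has smaller order. By (5.4) it lies in $I$, which is a contradiction. So $I$ has no zeros, and $I=R_0$. Therefore $B'=B$, and Theorem 2.4 is proved. ∎

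**Proof of Theorem 2.6**

(5.6) By Lemmas 3.2 and 3.3, and by (5.2), the tangent bundle of $Y$ is spanned by complete algebraic vector fields. As $Y$ is noetherian, finitely many suffice. Let $\phi_1^t,\dots,\phi_N^t$ be their flows. Then
$$s(y,t_1,\dots,t_N)=\phi_1^{t_1}\circ\dots\circ\phi_N^{t_N}(y)$$
is a dominating spray. This proves the first assertion.

By Lemma 3.7, a divergence-free holomorphic field equals $\delta\beta$ with $\beta$ holomorphic. Since $Y$ is affine, $\beta$ is a locally uniform limit of algebraic bivector fields $\beta_k$. Then $\delta\beta_k\to\delta\beta$ by the Cauchy estimates, and Theorem 2.4 gives the second assertion.

(5.7) The third assertion is a standard consequence of the volume density property (compare [20]). We include the argument because the volume form of $M$ may be multivalued.

In local coordinates with $\Omega=dz_1\wedge\dots\wedge dz_n$ we have $\delta(z_j\,\partial_i\wedge\partial_j)=\pm\partial_i$ for $i\neq j$. The 1-jets of an algebraic bivector field can be prescribed at finitely many points of $Y$. Hence the values of a divergence-free algebraic vector field can be prescribed at any $k$ distinct points.

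By Theorem 2.4, the complete divergence-free fields, acting diagonally, therefore form a bracket-generating family on the connected manifold of ordered $k$-tuples of distinct points. By the theorem of Chow and Rashevskii [19], their flows generate a transitive group. ∎

## 6. Rigidity in dimension three

In this section $n=3$, so that $\bar U$ is a smooth cubic threefold.

**Proof of Proposition 2.7**

(6.1) A connected algebraic group acting nontrivially on an affine variety acts through a nontrivial connected linear group, which contains $\mathbb G_a$ or $\mathbb G_m$. An action of either group on $M$ lifts to the étale triple cover $U$, after composition with $t\mapsto t^3$ in the case of $\mathbb G_m$. So it is enough to treat $U$.

By Rosenlicht's theorem, a nontrivial action of either group makes $U$ birational to $Z\times\mathbb P^1$ for a surface $Z$. Since $\bar U$ is unirational, $Z$ is rational by Castelnuovo's theorem. Then $\bar U$ is rational, contrary to the theorem of Clemens and Griffiths [7]. ∎

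**Proof of Theorem 2.8**

(6.2) Let $f=F-1$, so that $T=\bar U$ is the cyclic triple cover of $\mathbb P^3$ branched along $X$. By Euler's identity, $3\Omega$ is the pullback to $U=T-X$ of the multivalued form
$$F^{-4/3}\sum_k(-1)^kx_k\,dx_0\wedge\dots\wedge\widehat{dx_k}\wedge\dots\wedge dx_3 .$$
We need two results of [1].

(a) The class of this form spans the image in $H^3(U,\mathbb C)$ of a line $L\subset H^3(T,\mathbb C)$. This line is the $(2,1)$-part of one eigenspace of the covering group ([1], Theorem 6.5).

(b) The lattice $H^3(T,\mathbb Z)$, together with its intersection form, the action of $\sigma$, and the line $L$, determines $X$ up to projective equivalence ([1], Theorems 2.14 and 2.20).

(6.3) Let $M\to M'$ be a biholomorphism as in the theorem. The Milnor fibers $U$ and $U'$ are simply connected [18], so the map lifts to a biholomorphism $\phi:U\to U'$. The function $\phi^*\Omega'/\Omega$ has constant cube, so it is constant. Moreover $\phi\sigma=\sigma^{\pm1}\phi$. By (2.2.1), $\sigma$ multiplies both $\Omega$ and $\Omega'$ by $\omega$, so the sign is positive.

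Since $H_3(T,U;\mathbb Z)\cong H_1(X,\mathbb Z)=0$, the map $H_3(U,\mathbb Z)\to H_3(T,\mathbb Z)$ is surjective. It preserves intersection numbers, and its target is a unimodular lattice. Its kernel is therefore the radical of the intersection form of $U$.

It follows that $\phi$ induces a $\sigma$-equivariant isometry $H_3(T,\mathbb Z)\to H_3(T',\mathbb Z)$. The dual isometry is compatible with $\phi^*$ under the injections $H^3(T)\to H^3(U)$ and $H^3(T')\to H^3(U')$. By (a) it takes $L'$ to $L$, and by (b) the surfaces are projectively equivalent.

Conversely, a projective equivalence is induced by a linear map of $V$ which pulls $F'$ back to $F$. Such a map pulls $\Omega'$ back to its determinant times $\Omega$. ∎

## References

[1] D. Allcock, J. A. Carlson and D. Toledo, The complex hyperbolic geometry of the moduli space of cubic surfaces, *J. Algebraic Geom.* 11 (2002).

[2] A. Altman and S. Kleiman, Foundations of the theory of Fano schemes, *Compositio Math.* 34 (1977).

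[3] E. Andersén, Volume-preserving automorphisms of $\mathbb C^n$, *Complex Variables Theory Appl.* 14 (1990).

[4] E. Andersén and L. Lempert, On the group of holomorphic automorphisms of $\mathbb C^n$, *Invent. Math.* 110 (1992).

[5] R. B. Andrist, Holomorphic automorphisms of Markov-type surfaces, preprint (2024).

[6] I. Cheltsov, A. Dubouloz and J. Park, Super-rigid affine Fano varieties, *Compositio Math.* 154 (2018).

[7] C. H. Clemens and P. A. Griffiths, The intermediate Jacobian of the cubic threefold, *Ann. of Math.* 95 (1972).

[8] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[9] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, second edition, Springer, 2017.

[10] M. Gromov, Oka's principle for holomorphic sections of elliptic bundles, *J. Amer. Math. Soc.* 2 (1989).

[11] A. Grothendieck, On the de Rham cohomology of algebraic varieties, *Publ. Math. IHÉS* 29 (1966).

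[12] A. Hanysz, Oka properties of some hypersurface complements, *Proc. Amer. Math. Soc.* 142 (2014).

[13] B. Hassett and Yu. Tschinkel, Density of integral points on algebraic varieties, in *Rational Points on Algebraic Varieties*, Birkhäuser, 2001.

[14] S. Kaliman and F. Kutzschebauch, Algebraic volume density property of affine algebraic manifolds, *Invent. Math.* 181 (2010).

[15] S. Kaliman and F. Kutzschebauch, On algebraic volume density property, *Transform. Groups* 21 (2016).

[16] S. Kaliman and M. Zaidenberg, Algebraic Gromov's ellipticity of cubic hypersurfaces, preprint (2024).

[17] M. Leuenberger, (Volume) density property of a family of complex manifolds including the Koras–Russell cubic threefold, *Proc. Amer. Math. Soc.* 144 (2016).

[18] J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton University Press, 1968.

[19] H. Sussmann, Orbits of families of vector fields and integrability of distributions, *Trans. Amer. Math. Soc.* 180 (1973).

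[20] D. Varolin, The density property for complex manifolds and geometric structures, *J. Geom. Anal.* 11 (2001); II, *Internat. J. Math.* 11 (2000).
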